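\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{url}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{\bfseries Weighted Job Interval Selection: Nested Instances and Hardness of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weighted job interval selection problem. Each job has a weight and a list of time intervals, and one selects pairwise disjoint intervals, at most one per job, of maximum total weight. A $2$-approximation algorithm has been known since 2000. On the hardness side, the problem was only known to admit no approximation scheme. This leaves open whether ratios close to $1$ can be reached in polynomial time.

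In this work, we show that they cannot. We give a reduction from Unique Games that excludes every ratio below $\frac43$. With the recently announced proof of the Unique Games Conjecture, this is an \textrm{NP}-hardness result. Without it, the same reduction proves that every ratio below $\frac{10}{9}$ is \textrm{NP}-hard. Both bounds hold when the intervals form a laminar family, have a bounded number of distinct lengths, and each job has a bounded number of them. The proof nests a constrained cut problem inside itself and computes the optimum of the resulting instance exactly. We do not determine the optimal ratio, which remains between $\frac43$ and $2$.
\end{abstract}

\section{Introduction}
In the job interval selection problem, a single machine is offered a set of jobs, each of which can run without interruption in any one of a given list of time intervals. The goal is to maximize the number, or the total weight, of the jobs that are run. Scheduling with such discrete starting times goes back to Nakajima and Hakimi~\cite{NH82}. The problem contains throughput maximization with release dates and deadlines when time is polynomially bounded, and it has been a standard test case for linear programming and local ratio techniques~\cite{BGNS01,BBFNS01}.

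From the algorithmic point of view, the greedy algorithm is a $2$-approximation for unit weights~\cite{Spi99}. The same ratio is achieved for arbitrary weights by Bar-Noy et al.~\cite{BGNS01,BBFNS01} and by Berman and DasGupta~\cite{BD00}. For unit weights, Chuzhoy, Ostrovsky and Rabani~\cite{COR06} improved the ratio to $\frac{e}{e-1}+\varepsilon$, and Im, Li and Moseley~\cite{ILM20} went below $\frac{e}{e-1}$ when each job is given by a single time window. These two algorithms cut the time line into independent blocks, and give up the few selected jobs that do not fit in a block. With weights, a few long jobs may carry most of the value, and the best published ratio that we know of is still $2$.

From the hardness point of view, much less is known. Spieksma~\cite{Spi99} proved that there is no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$, even with unit weights and two intervals per job. To our knowledge, this is also the only lower bound for the weighted problem, and the constant it gives is close to $1$. The situation is better for allocation problems. Chakrabarty and Goel~\cite{CG10} obtained explicit bounds for budgeted allocation and generalized assignment by making one large item compete with many small ones, and Viswanathan~\cite{Vis26} recently improved them using Unique Games. For generalized assignment these bounds are $\frac{11}{10}$ and about $1.124$. Such constructions use two scales of sizes, whereas intervals can be nested over arbitrarily many scales. We are led to two questions. Can weighted job interval selection be approximated within a ratio close to $1$? Can the nesting of intervals be used to accumulate hardness?

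\paragraph{Contributions}
Our main result is a reduction from Unique Games to weighted job interval selection; see Theorem~\ref{theo:main}. It produces instances in which either almost all the weight can be scheduled, or at most about $\frac34$ of it can. The Unique Games Conjecture~\cite{Khot02} has recently been announced as a theorem in the preprint~\cite{OpenAI26}. Given that theorem, every ratio below $\frac43$ is \textrm{NP}-hard. Using only the published $2$-to-$2$ Games Theorem~\cite{KMS18}, in the form of Bhangale and Khot~\cite{BK22}, every ratio below $\frac{10}{9}$ is \textrm{NP}-hard; see Corollary~\ref{cor:main}.

The main step is a recursive construction. Long jobs occupy a set $K$ of vertices of a graph, each vertex being a time interval. Each edge carries a smaller copy of the whole construction, which may be run inside either of its endpoints. If both endpoints are occupied, the copy is lost. If exactly one is, we face the same problem at a smaller scale. If neither is, the copy can be scheduled entirely. For a suitable choice of weights, the optimum depends only on the largest possible weight $\kappa$ of the edges leaving $K$, and it converges to $\frac12+\frac{1}{6-4\kappa}$ with the depth; see Proposition~\ref{prop:value}. Gap amplification by substitution along a tree has been used before, notably for the group Steiner tree problem~\cite{HK03}.

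It then remains to separate $\kappa\approx1$ from $\kappa\approx\frac12$, which is done in Theorem~\ref{theo:cut}. The graph and the decoding of influential coordinates are those of the \textsc{Max-Cut} reduction of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO07}. We combine them with the constraint that $K$ be matched to the long jobs. A long job is an even point of a hypercube, and it may be moved along at most one coordinate. This allows dictators, but it rules out sets that resemble a majority. A similar contrast underlies hardness results for vertex expansion~\cite{LRV13}. The only analytic tool that we need is Bonami's inequality.

\paragraph{Organization}
Section~\ref{section:prelim} fixes the definitions and states the results that we cite. Section~\ref{section:nested} introduces the constrained cut problem, builds the nested instances and computes their optimum. Section~\ref{section:cut} proves the gap for the cut problem. Section~\ref{section:hardness} derives the hardness of job interval selection and discusses what the reduction does not give.

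\section{Preliminaries}
\label{section:prelim}
We write $[n]:=\{1,\ldots,n\}$. All intervals are of the form $[s,t)$ with integer endpoints.

\subsection{Job Interval Selection}
\begin{definition}[\textsc{WJISP}]
An instance $\mathcal{J}$ of the weighted job interval selection problem is a finite set of jobs, each with a nonnegative rational weight and an explicit list of intervals. A \emph{schedule} selects a set of jobs and one interval from the list of each of them, so that the intervals selected for different jobs are disjoint. We denote by $\OPT(\mathcal{J})$ the maximum total weight of the jobs of a schedule.
\end{definition}

An $\alpha$-approximation algorithm, for $\alpha\geq1$, returns a schedule of weight at least $\OPT(\mathcal{J})/\alpha$. An instance is \emph{laminar} if any two of its intervals are disjoint or one contains the other.

\subsection{Unique Games}
\begin{definition}[Unique game]
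A unique game $\mathcal{U}$ with alphabet $[R]$ consists of a bipartite multigraph with sides $A$ and $B$, a rational probability distribution on its edges, and a permutation $\pi_e$ of $[R]$ for each edge $e$. A labeling $\lambda:A\sqcup B\to[R]$ satisfies $e=(a,b)$ if $\pi_e(\lambda(b))=\lambda(a)$. The value $\val(\mathcal{U})$ is the maximum over $\lambda$ of the probability that a random edge is satisfied.
\end{definition}

A uniformly random labeling shows that $\val(\mathcal{U})\geq\frac1R$. We will use two hardness results. The first is the Unique Games Conjecture of Khot~\cite{Khot02}, whose proof is given in a recent preprint.

\begin{theorem}[\cite{OpenAI26}]
\label{theo:UG}
For every $\gamma>0$ there is an $R$ such that, for unique games with alphabet $[R]$, it is \textrm{NP}-hard to distinguish $\val(\mathcal{U})\geq1-\gamma$ from $\val(\mathcal{U})\leq\gamma$.
\end{theorem}

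The second is a consequence of the $2$-to-$2$ Games Theorem~\cite{KMS18} and does not depend on the first.

\begin{theorem}[\cite{BK22}]
\label{theo:half}
For every $\gamma>0$ there is an $R$ such that the following two cases are \textrm{NP}-hard to distinguish, for unique games with alphabet $[R]$, uniform edge distribution and equal degrees on the side $A$:
\begin{enumerate}
\item some labeling satisfies all the edges incident to a set $A'\subseteq A$ with $|A'|\geq(\frac12-\gamma)|A|$;
\item $\val(\mathcal{U})\leq\gamma$.
\end{enumerate}
\end{theorem}

The next quantity lets us treat both results at once.

\begin{definition}[Agreement]
Draw $a\in A$ from the marginal of the edge distribution, then draw two edges $e=(a,b)$ and $e'=(a,b')$ independently from the edge distribution conditioned on $a$. The agreement of $\mathcal{U}$ is
\[ \theta(\mathcal{U}):=\max_{\lambda}\ \PP\big(\pi_e(\lambda(b))=\pi_{e'}(\lambda(b'))\big) \ . \]
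\end{definition}

The event in this definition holds whenever $e$ and $e'$ are both satisfied. Hence $\val(\mathcal{U})\geq1-\gamma$ implies $\theta(\mathcal{U})\geq1-2\gamma$ by a union bound, and the first case of Theorem~\ref{theo:half} implies $\theta(\mathcal{U})\geq\frac12-\gamma$.

\subsection{Functions on the Hypercube}
We refer to~\cite{ODonnell14} for the following material. Let $Q:=\{-1,1\}^R$, with the uniform measure. For $x\in Q$, the point $x^{\oplus j}$ is obtained by flipping coordinate $j$. For a permutation $\pi$ of $[R]$, we let $(x\circ\pi)_j:=x_{\pi(j)}$. Every $f:Q\to\mathbb{R}$ has an expansion $f=\sum_{S\subseteq[R]}\hat f(S)\chi_S$ with $\chi_S(x):=\prod_{j\in S}x_j$. We set
\[ \partial_jf(x):=\frac{f(x)-f(x^{\oplus j})}{2}=\sum_{S\ni j}\hat f(S)\chi_S(x) \ , \qquad \Inf_j^{\leq D}(f):=\sum_{S\ni j,\ |S|\leq D}\hat f(S)^2 \ . \]
The influence $\Inf_j^{\leq D}(f)$ is a convex function of $f$. If $f$ takes values in $[0,1]$, Parseval's identity gives
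\begin{equation}
\label{eq:influences}
\Inf_j^{\leq D}(f)\leq1 \qquad\text{and}\qquad \sum_{j=1}^R\Inf_j^{\leq D}(f)\leq D \ .
\end{equation}
A $\rho$-noisy copy of $x$ is obtained by flipping each coordinate independently with probability $\frac{1-\rho}{2}$. The expectation of $f$ at such a copy is $T_\rho f(x)=\sum_S\rho^{|S|}\hat f(S)\chi_S(x)$.

\begin{proposition}[Bonami's inequality, Section 9.1 of~\cite{ODonnell14}]
\label{prop:bonami}
If $f:Q\to\mathbb{R}$ has degree at most $D$, then $\E[f^4]\leq9^D\,\E[f^2]^2$.
\end{proposition}

\section{Nested Instances}
\label{section:nested}
In this section, we turn a cut problem into a sequence of instances of \textsc{WJISP} whose optimal values can be computed from the optimal cut.

\subsection{Cuts under a Matching Constraint}
\begin{definition}[Cut system]
\label{defi:system}
A cut system $\Sigma$ consists of a vertex set $V=[n]$, a rational probability distribution $w$ on $V\times V$, a finite set $T$ of \emph{tokens}, and a set $N(t)\subseteq V$ for each $t\in T$. We require that:
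\begin{enumerate}
\item the two marginals of $w$ are equal to the same distribution $\mu$ on $V$;
\item $\mu$ takes a constant value $\mu_t$ on each $N(t)$, and $\sum_{t\in T}\mu_t=\frac12$;
\item there is an injective map $m:T\to V$ with $m(t)\in N(t)$ for all $t$.
\end{enumerate}
A set $K\subseteq V$ is \emph{matchable} if it is the image of an injective map $m$, defined on a subset of $T$, with $m(t)\in N(t)$ for all $t$ in that subset. We define
\[ \cut(K):=\PP_{(u,v)\sim w}\big(\text{exactly one of $u\in K$ and $v\in K$ holds}\big) \ , \qquad \kappa(\Sigma):=\max_{K\text{ matchable}}\cut(K) \ . \]
\end{definition}

Pairs of the form $(v,v)$ are allowed in the support of $w$. They are never cut.

\subsection{The Recursive Construction}
We now define instances $\mathcal{J}_h(\Sigma)$ for $h\geq0$. The instance of depth $h$ has total weight $1$, and its intervals are contained in $[0,L_h)$ with $L_h:=(2n^2)^h$.

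\begin{definition}[The instances $\mathcal{J}_h(\Sigma)$]
\label{defi:nested}
The instance $\mathcal{J}_0$ has a single job, of weight $1$, with the single interval $[0,1)$. Given $\mathcal{J}_h$, cut $[0,L_{h+1})$ into $n$ intervals $I_v$, $v\in V$, of length $2nL_h$. Cut each $I_v$ into $2n$ \emph{slots} of length $L_h$, named $I_{v,u}^1$ and $I_{v,u}^2$ for $u\in V$. The instance $\mathcal{J}_{h+1}$ has two kinds of jobs.
\begin{enumerate}
\item For each token $t$, there is a job of weight $\frac23\mu_t$ whose list is $\{I_v:v\in N(t)\}$.
\item For each pair $(u,v)$ in the support of $w$ and each job $j$ of $\mathcal{J}_h$, there is a job $(u,v,j)$ whose weight is $\frac23w(u,v)$ times the weight of $j$. Its list consists of the intervals of $j$ translated into the slot $I^1_{u,v}\subseteq I_u$, together with the intervals of $j$ translated into the slot $I^2_{v,u}\subseteq I_v$.
\end{enumerate}
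\end{definition}

The token jobs have total weight $\frac13$ and the other jobs have total weight $\frac23$. The two slots of a pair are disjoint, also when $u=v$, and different pairs use different slots.

The following properties are immediate by induction. The instance $\mathcal{J}_h$ is laminar, its intervals have at most $h+1$ distinct lengths, and all the intervals of a given job have the same length. Each job has at most $2^h\max_t|N(t)|$ intervals. For fixed $h$, the instance is computable from $\Sigma$ in polynomial time.

\subsection{The Optimal Value}
We first show that having two disjoint copies of the time line removes all the difficulty.

\begin{proposition}
\label{prop:two}
For every $h$, the jobs of $\mathcal{J}_h(\Sigma)$ can be partitioned into two schedules.
\end{proposition}
\begin{proof}
This is clear for $h=0$. For $\mathcal{J}_{h+1}$, the first schedule contains all the token jobs, token $t$ being run in $I_{m(t)}$, where $m$ is given by the third condition of Definition~\ref{defi:system}. The second schedule contains all the other jobs. For each pair $(u,v)$, it runs one of the two schedules of $\mathcal{J}_h$ in $I^1_{u,v}$ and the other one in $I^2_{v,u}$. It is a schedule because all these slots are disjoint.
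\end{proof}

\begin{proposition}
\label{prop:value}
Define polynomials $\Phi_h$ by $\Phi_0(\kappa):=1$ and
\begin{equation}
\label{eq:recursion}
\Phi_{h+1}(\kappa):=\frac23\left(1+\kappa\left(\Phi_h(\kappa)-\frac12\right)\right) \ .
\end{equation}
Then $\OPT(\mathcal{J}_h(\Sigma))=\Phi_h(\kappa(\Sigma))$ for every cut system $\Sigma$ and every $h\geq0$.
\end{proposition}
\begin{proof}
We use induction on $h$, the case $h=0$ being clear. Let $s:=\OPT(\mathcal{J}_h)=\Phi_h(\kappa(\Sigma))$. By~\eqref{eq:recursion}, $\Phi_h\geq\frac23$ on $[0,1]$, so $s>\frac12$.

Given a schedule of $\mathcal{J}_{h+1}$, let $K$ be the set of vertices $v$ such that a token job is run in $I_v$. The sets $K$ that arise in this way are exactly the matchable sets. As $\mu$ equals $\mu_t$ on $N(t)$, the token jobs of the schedule have total weight $\frac23\mu(K)$.

Fix $K$. Different pairs $(u,v)$ have disjoint sets of jobs and use disjoint slots, so they can be optimized separately. A slot of $I_v$ is unusable if $v\in K$, and it meets no selected token interval otherwise. The best weight obtainable from the jobs of the pair $(u,v)$, divided by $\frac23w(u,v)$, is therefore:
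\begin{enumerate}
\item $0$, if both endpoints are in $K$;
\item $s$, if exactly one endpoint is in $K$, since what remains is a translate of $\mathcal{J}_h$;
\item $1$, if no endpoint is in $K$, by Proposition~\ref{prop:two}.
\end{enumerate}
Let $P_2$, $P_1$ and $P_0$ be the probabilities of these three cases under $w$. Then $P_1=\cut(K)$. Both marginals of $w$ are $\mu$, so $\mu(K)=P_2+\frac12P_1$. The best schedule with the given set $K$ thus has weight
\[ \frac23\big(\mu(K)+sP_1+P_0\big)=\frac23\left(P_2+P_0+\Big(s+\frac12\Big)P_1\right)=\frac23\left(1+\Big(s-\frac12\Big)\cut(K)\right) \ . \]
Since $s>\frac12$, maximizing over matchable sets $K$ gives $\Phi_{h+1}(\kappa(\Sigma))$.
\end{proof}

By induction, $\Phi_h$ is nondecreasing on $[0,1]$. Solving the linear recursion~\eqref{eq:recursion} gives
\[ \Phi_h(\kappa)=\frac12+\frac{1}{6-4\kappa}+\left(\frac{2\kappa}{3}\right)^h\left(\frac12-\frac{1}{6-4\kappa}\right) \ , \]
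and in particular
\begin{equation}
\label{eq:values}
\Phi_h(1)=1 \ , \qquad \Phi_h\Big(\frac34\Big)=\frac56+\frac{1}{6\cdot2^h} \ , \qquad \Phi_h\Big(\frac12\Big)=\frac34+\frac{1}{4\cdot3^h} \ .
\end{equation}

\begin{rk}
For a small example, take $V=[4]$, two tokens with sets $\{1,2\}$ and $\{3,4\}$, and $w$ uniform on the ordered pairs with one endpoint in each set. Then $\kappa=\frac12$, and the successive optima are $1,\frac56,\frac79,\frac{41}{54},\ldots$ This cut system is essentially the $8$-cycle that bounds the performance of online rounding of fractional matchings~\cite{DJK13,PSW25}.
\end{rk}

\section{A Gap for the Constrained Cut Problem}
\label{section:cut}
Matchable sets are the independent sets of a transversal matroid, so computing $\kappa(\Sigma)$ is a case of \textsc{Max-Cut} under a matroid constraint, a problem studied in~\cite{MPV25}. We need the following gap, for the particular systems of Definition~\ref{defi:system}.

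\begin{theorem}
\label{theo:cut}
For every $\delta\in(0,1)$ there is a $\gamma\in(0,\frac{\delta}{2}]$ with the following property. For each fixed $R$, one can compute in polynomial time, from a unique game $\mathcal{U}$ with alphabet $[R]$, a cut system $\Sigma$ with $|N(t)|=R+1$ for all $t$ and such that:
\begin{enumerate}
\item $\kappa(\Sigma)\geq\frac{1+\theta(\mathcal{U})-\delta}{2}$;
\item if $\val(\mathcal{U})\leq\gamma$, then $\kappa(\Sigma)\leq\frac12+\delta$.
\end{enumerate}
\end{theorem}

We first study the matching constraint on a single hypercube.

\subsection{Matchable Subsets of the Hypercube}
Let $Q_0:=\{y\in Q:\prod_jy_j=1\}$ be the set of even points. For $y\in Q_0$, let
\[ N(y):=\{y\}\cup\{y^{\oplus j}:j\in[R]\} \ . \]

\begin{definition}[Full set]
A set $F\subseteq Q$ is \emph{full} if there is a bijection $m:Q_0\to F$ with $m(y)\in N(y)$ for all $y$.
\end{definition}

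\begin{proposition}
\label{prop:full}
The following statements hold.
\begin{enumerate}
\item For each $j$, the set $\{x:x_j=1\}$ is full.
\item If $Y\subseteq Q_0$ and $m:Y\to Q$ is injective with $m(y)\in N(y)$ for all $y\in Y$, then $m(Y)$ is contained in a full set.
\item If $F$ is full and $\pi$ is a permutation of $[R]$, then $\{x:x\circ\pi\in F\}$ is full.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first statement, let $m(y):=y$ if $y_j=1$ and $m(y):=y^{\oplus j}$ otherwise. This maps $Q_0$ onto the even and the odd points of $\{x:x_j=1\}$, bijectively. For the second, extend $m$ by $m(y):=y$ for $y\notin Y$. The map remains injective, because an even point $y$ belongs to $N(y')$ only for $y'=y$. The third statement holds because permuting coordinates preserves parity and Hamming distance.
\end{proof}

The next proposition says that full sets without influential coordinates have almost no Fourier weight in low degrees.

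\begin{proposition}
\label{prop:lowdegree}
Let $G:Q\to[0,1]$ be a convex combination of indicator functions of full sets, and let $1\leq D<R$. If $\Inf_j^{\leq D}(G)\leq\tau$ for all $j$, then
\[ \sum_{1\leq|S|\leq D}\hat G(S)^2\leq\big(9^DD\tau\big)^{\frac14} \ . \]
\end{proposition}
\begin{proof}
Let $\varphi:=\sum_{1\leq|S|\leq D}\hat G(S)\chi_S$, so that the left-hand side is $\E[G\varphi]$. The indicator of $Q_0$ is $\frac12(1+\chi_{[R]})$, and $\hat\varphi(\emptyset)=\hat\varphi([R])=0$ since $D<R$. Hence $\sum_{y\in Q_0}\varphi(y)=0$.

Let $F$ be a full set with bijection $m$. Since $|Q_0|=2^{R-1}$, we get
\[ \E[\mathbf{1}_F\varphi]=2^{-R}\sum_{y\in Q_0}\big(\varphi(m(y))-\varphi(y)\big)\leq\E_{y\in Q_0}\Big[\max_j|\partial_j\varphi(y)|\Big] \ . \]
The right-hand side does not depend on $F$, so it also bounds $\E[G\varphi]$.

Flipping coordinate $j$ exchanges the even and the odd points and leaves $|\partial_j\varphi|$ unchanged. Thus $(\partial_j\varphi)^4$ has the same average on $Q_0$ as on $Q$. Moreover, $\partial_j\varphi$ has degree at most $D$ and $\E[(\partial_j\varphi)^2]=\Inf_j^{\leq D}(G)$. By Jensen's inequality, Proposition~\ref{prop:bonami} and~\eqref{eq:influences},
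\[ \E[G\varphi]^4\leq\E_{y\in Q_0}\Big[\max_j(\partial_j\varphi(y))^4\Big]\leq\sum_{j=1}^R\E\big[(\partial_j\varphi)^4\big]\leq9^D\sum_{j=1}^R\Inf_j^{\leq D}(G)^2\leq9^DD\tau \ . \qedhere \]
\end{proof}

\subsection{Reduction from Unique Games}
\begin{proof}[Proof of Theorem~\ref{theo:cut}]
Choose successively a rational $\rho\in(0,1)$, an integer $D\geq1$, and reals $\tau>0$ and $\gamma\in(0,\frac\delta2]$ such that
\begin{equation}
\label{eq:parameters}
\rho^2\geq1-\delta \ , \qquad \rho^{2D}\leq\frac{\delta^2}{12} \ , \qquad \big(9^DD\tau\big)^{\frac14}\leq\frac{\delta^2}{12} \ , \qquad \frac{4D\gamma}{\tau^2}\leq\frac{\delta^2}{12} \ , \qquad \gamma<\frac1D \ .
\end{equation}
None of them depends on $R$. Let $\nu$ be the marginal on $B$ of the edge distribution of $\mathcal{U}$.

The vertex set of $\Sigma$ is $V:=B\times Q$. The tokens are $T:=B\times Q_0$, with $N(b,y):=\{b\}\times N(y)$. To sample a pair from $w$, draw $a$, $e=(a,b)$ and $e'=(a,b')$ as in the definition of the agreement. Independently, draw a uniform $x\in Q$ and two independent $\rho$-noisy copies $z$ and $z'$ of $x$. Then output
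\[ u:=(b,\ z\circ\pi_e) \ , \qquad v:=(b',\ -z'\circ\pi_{e'}) \ . \]
Both marginals of $w$ are $\mu(b,x)=\nu(b)2^{-R}$. This is constant on each $N(b,y)$, and the tokens have total measure $\frac12$. The map sending each token to itself is injective. Hence $\Sigma$ is a cut system, and it is computable in polynomial time for fixed $R$.

The rest of the proof has three parts. The first proves the lower bound on $\kappa(\Sigma)$. The second bounds the cut of any matchable set by a variance. The third shows that this variance is small when $\val(\mathcal{U})\leq\gamma$.

\begin{enumerate}
\item Let $\lambda$ be a labeling that achieves $\theta(\mathcal{U})$, and let $K:=\{(b,x):x_{\lambda(b)}=1\}$. This set is matchable by Proposition~\ref{prop:full}. Write $i:=\pi_e(\lambda(b))$ and $i':=\pi_{e'}(\lambda(b'))$. Then $u\in K$ if and only if $z_i=1$, and $v\in K$ if and only if $z'_{i'}=-1$. So the pair is cut exactly when $z_i=z'_{i'}$. Given $e$ and $e'$, this has probability $\frac{1+\rho^2}{2}$ if $i=i'$, and $\frac12$ otherwise. Therefore
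\[ \kappa(\Sigma)\geq\cut(K)=\frac{1+\rho^2\theta(\mathcal{U})}{2}\geq\frac{1+\theta(\mathcal{U})-\delta}{2} \ . \]

\item Let $K$ be any matchable set, and let $K_b:=\{x:(b,x)\in K\}$. By Proposition~\ref{prop:full}, each $K_b$ is contained in a full set $F_b$. For $a\in A$, define
\[ g_a(x):=\E_{e=(a,b)}\big[\mathbf{1}_{K_b}(x\circ\pi_e)\big] \ , \qquad G_a(x):=\E_{e=(a,b)}\big[\mathbf{1}_{F_b}(x\circ\pi_e)\big] \ , \qquad H_a:=T_\rho G_a-\frac12 \ , \]
where $e$ follows the edge distribution conditioned on $a$. We have $g_a\leq G_a$, and thus $T_\rho g_a\leq\frac12+H_a$ pointwise.

Given $a$ and $x$, the events $u\in K$ and $v\in K$ are independent, with probabilities $p:=T_\rho g_a(x)$ and $p':=T_\rho g_a(-x)$. The pair is then cut with probability
\[ p(1-p')+p'(1-p)=\frac12+2\Big(p-\frac12\Big)\Big(\frac12-p'\Big) \ . \]
The last product is positive only if exactly one of $p$ and $p'$ exceeds $\frac12$. If $p>\frac12$, then $p-\frac12\leq|H_a(x)|$ and $\frac12-p'\leq\frac12$. The case $p'>\frac12$ is symmetric. In all cases, the probability is at most $\frac12+|H_a(x)|+|H_a(-x)|$. Averaging and applying the Cauchy--Schwarz inequality, we obtain
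\begin{equation}
\label{eq:cutbound}
\cut(K)\leq\frac12+2\sqrt{\E_{a,x}\big[H_a(x)^2\big]} \ .
\end{equation}

\item Assume now that $\val(\mathcal{U})\leq\gamma$. Then $R\geq\frac1\gamma>D$. Call $a\in A$ \emph{influential} if $\Inf_i^{\leq D}(G_a)>\tau$ for some $i$, and let $\beta$ be the probability that $a$ is influential.

By Proposition~\ref{prop:full}, $G_a$ is a convex combination of indicators of full sets. In particular $\E[G_a]=\frac12$. If $a$ is not influential, Proposition~\ref{prop:lowdegree} and~\eqref{eq:parameters} give
\begin{equation}
\label{eq:variance}
\E_x\big[H_a(x)^2\big]=\sum_{S\neq\emptyset}\rho^{2|S|}\hat G_a(S)^2\leq\big(9^DD\tau\big)^{\frac14}+\rho^{2D}\leq\frac{\delta^2}{6} \ .
\end{equation}

We bound $\beta$ with the decoding argument of~\cite{KKMO07}. For $b\in B$, let
\[ \Lambda_b:=\Big\{j\in[R]:\Inf_j^{\leq D}(\mathbf{1}_{F_b})\geq\frac\tau2\Big\} \ . \]
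By~\eqref{eq:influences}, $|\Lambda_b|\leq\frac{2D}{\tau}$. Label each $b$ with a uniform element of $\Lambda_b$, and each influential $a$ with a coordinate $i$ such that $\Inf_i^{\leq D}(G_a)>\tau$. Vertices for which there is no such choice get an arbitrary label. For an influential $a$ with label $i$, convexity gives
\[ \tau<\Inf_i^{\leq D}(G_a)\leq\E_{e=(a,b)}\Big[\Inf^{\leq D}_{\pi_e^{-1}(i)}(\mathbf{1}_{F_b})\Big] \ . \]
As influences are at most $1$, we have $\pi_e^{-1}(i)\in\Lambda_b$ with probability at least $\frac\tau2$ over $e$. Each such edge is satisfied with probability at least $\frac{\tau}{2D}$. Hence $\gamma\geq\val(\mathcal{U})\geq\frac{\beta\tau^2}{4D}$, and $\beta\leq\frac{\delta^2}{12}$ by~\eqref{eq:parameters}.

Since $|H_a|\leq1$ for all $a$, this bound and~\eqref{eq:variance} give $\E_{a,x}[H_a(x)^2]\leq\frac{\delta^2}{12}+\frac{\delta^2}{6}=\frac{\delta^2}{4}$. By~\eqref{eq:cutbound}, every matchable set has $\cut(K)\leq\frac12+\delta$. \qedhere
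\end{enumerate}
\end{proof}

\section{Hardness of Approximation for Job Interval Selection}
\label{section:hardness}

\subsection{The Main Theorem}
\begin{theorem}
\label{theo:main}
For every integer $h\geq1$ and every $\varepsilon>0$, there is a $\gamma>0$ with the following property. For each fixed $R$, one can compute in polynomial time, from a unique game $\mathcal{U}$ with alphabet $[R]$, an instance $\mathcal{J}$ of \textsc{WJISP} of total weight $1$ such that:
\begin{enumerate}
\item if $\theta(\mathcal{U})\geq1-2\gamma$, then $\OPT(\mathcal{J})\geq1-\varepsilon$;
\item if $\theta(\mathcal{U})\geq\frac12-\gamma$, then $\OPT(\mathcal{J})\geq\frac56-\varepsilon$;
\item if $\val(\mathcal{U})\leq\gamma$, then $\OPT(\mathcal{J})\leq\frac34+\frac{1}{4\cdot3^h}+\varepsilon$.
\end{enumerate}
The instance is laminar and has at most $h+1$ distinct interval lengths. Each job has at most $2^h(R+1)$ intervals, all of the same length.
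\end{theorem}

\begin{corollary}
\label{cor:main}
It is \textrm{NP}-hard to approximate \textsc{WJISP} within any constant ratio $\alpha<\frac{10}{9}$. Given Theorem~\ref{theo:UG}, the same holds for any constant $\alpha<\frac43$. In both cases, the hardness holds for laminar instances in which the number of distinct lengths and the number of intervals per job are bounded by constants depending only on $\alpha$.
\end{corollary}
\begin{proof}
Let $\alpha<\frac43$. Choose $h$ and $\varepsilon$ such that $1-\varepsilon>\alpha\left(\frac34+\frac{1}{4\cdot3^h}+\varepsilon\right)$. Take $\gamma$ from Theorem~\ref{theo:main}, and then $R$ from Theorem~\ref{theo:UG}. A game of value at least $1-\gamma$ has agreement at least $1-2\gamma$. By the first and third statements of Theorem~\ref{theo:main}, an $\alpha$-approximation algorithm would distinguish the two cases of Theorem~\ref{theo:UG}.

For $\alpha<\frac{10}{9}$, choose $h$ and $\varepsilon$ such that $\frac56-\varepsilon>\alpha\left(\frac34+\frac{1}{4\cdot3^h}+\varepsilon\right)$, and take $R$ from Theorem~\ref{theo:half}. The first case of that theorem gives agreement at least $\frac12-\gamma$. We conclude with the second and third statements of Theorem~\ref{theo:main}.
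\end{proof}

It remains to combine the two previous sections.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Since $\Phi_h$ is continuous, by~\eqref{eq:values} there is a $\delta\in(0,\frac12)$ such that
\[ \Phi_h(1-\delta)\geq1-\varepsilon \ , \qquad \Phi_h\Big(\frac34-\delta\Big)\geq\frac56-\varepsilon \ , \qquad \Phi_h\Big(\frac12+\delta\Big)\leq\frac34+\frac{1}{4\cdot3^h}+\varepsilon \ . \]
Let $\gamma\leq\frac\delta2$ and $\Sigma$ be given by Theorem~\ref{theo:cut}, and let $\mathcal{J}:=\mathcal{J}_h(\Sigma)$. In the three cases of the statement we have, respectively,
\[ \kappa(\Sigma)\geq1-\delta \ , \qquad \kappa(\Sigma)\geq\frac34-\delta \ , \qquad \kappa(\Sigma)\leq\frac12+\delta \ . \]
By Proposition~\ref{prop:value}, $\OPT(\mathcal{J})=\Phi_h(\kappa(\Sigma))$. The three bounds follow because $\Phi_h$ is nondecreasing. The running time and the structure of $\mathcal{J}$ were established after Definition~\ref{defi:nested}.
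\end{proof}

\begin{rk}
Keeping $h$ fixed, and given Theorem~\ref{theo:UG}, every ratio below $\frac65$ is \textrm{NP}-hard with two distinct lengths, every ratio below $\frac97$ with three, and every ratio below $\frac{54}{41}$ with four. Large numbers play no role. The endpoints of the intervals are polynomially bounded, and rounding the weights down to multiples of $\varepsilon/M$, where $M$ is the number of jobs, changes the optimum by at most $\varepsilon$.
\end{rk}

\subsection{Limitations of the Reduction}
The bound $\frac43$ is the most that these instances can give. The first statement of Theorem~\ref{theo:cut} is proved through a set whose cut is at least $\frac12$, whatever the labeling, so all our instances have optimum at least $\frac34$. The underlying reason is Proposition~\ref{prop:two}: giving up a long job frees a second slot for some edges, and two slots are enough to schedule everything below them.

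The reduction also uses two features of the problem in an essential way. A token job is much heavier than each of the jobs nested under it, so we obtain nothing new for unit weights. In addition, the intervals of a job are scattered along the time line, so the result does not apply to the single-machine problem in which each job has one release date and one deadline.

\section{Conclusion}
We have shown that weighted job interval selection is \textrm{NP}-hard to approximate within any ratio below $\frac{10}{9}$, and within any ratio below $\frac43$ given the Unique Games Theorem. Both bounds come from one family of laminar instances, whose optimum is an explicit function of a constrained maximum cut.

The optimal ratio remains open. A first step would be to decide whether $\frac43$ can be achieved on laminar instances. In the other direction, a larger lower bound along these lines would require instances that remain hard when the algorithm is given two copies of the time line.

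\end{document}
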